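\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\bG}{\partial_\infty\Gamma}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Uc}{\mathcal{U}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Almost equivalent curves and a collar lemma for simple roots]{Almost equivalent curves and a collar lemma for simple roots on the Hitchin component}
\author{Claude}
\date{Autonomous unpublished manuscript}

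\begin{abstract}
We prove an inequality for the cross ratios of a $PSL(n,\R)$ Hitchin representation, with constants that depend only on $n$. It yields exponentially large families of closed curves whose logarithmic eigenvalues agree, up to an arbitrarily small error, on the entire Hitchin component, and which therefore have equal lengths at every point of its boundary. It also yields a collar lemma that involves only simple root lengths: for each $k$, among any $2n^2$ elements with pairwise crossing axes, one has $k$-th simple root length greater than $\log(3/2)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be the fundamental group of a closed oriented surface $S$ of genus at least $2$. We fix an auxiliary hyperbolic metric on $S$ and write $\ell$ for its length function. The \emph{Hitchin component} $\Hit_n(S)$, found by Hitchin \cite{Hit}, is the component of the $PSL(n,\R)$ character variety of $\Gamma$ which contains the Fuchsian representations, composed with the irreducible representation of $PSL(2,\R)$. For $n=2$ it is Teichm\"uller space. Labourie \cite{Lab1} showed that for $\rho\in\Hit_n(S)$ and $\gamma\neq 1$, the eigenvalues of $\rho(\gamma)$ have distinct moduli. Their logarithms, normalized to have sum zero, form the \emph{Jordan projection}
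\[\lambda(\rho(\gamma))=(\lambda_1,\dots,\lambda_n),\qquad\lambda_1>\dots>\lambda_n.\]
Two families of length functions are made from it: the \emph{simple root lengths} $\alpha_k=\lambda_k-\lambda_{k+1}$ and the \emph{weight lengths} $\omega_k=\lambda_1+\dots+\lambda_k$.

Two classical facts about lengths hold on all of Teichm\"uller space at once. The first, due to Horowitz \cite{Hor} and Randol \cite{Ran}, is that there are arbitrarily large sets of closed curves which have the same length in every hyperbolic metric. The second is Keen's collar lemma \cite{Kee}, by which two intersecting closed geodesics cannot both be short. This paper is about what becomes of these facts when $n\geq3$.

Leininger \cite[Problem 1.2]{Lei} asked for which families of metrics on $S$ there are distinct curves of equal length throughout the family. He found such curves for the flat metrics of quadratic differentials, and Bankovic \cite{Ban} found them for $q$-differentials. For representations into $SL(n,\mathbb{C})$, the corresponding question about traces is studied by Lawton-Louder-McReynolds \cite{LLM}; see also Kapovich \cite{Kap}. No example is known for any $n\geq 3$. Our first theorem says that in every rank, the phenomenon survives up to an arbitrarily small additive error, even though the lengths themselves are unbounded.

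\begin{thm}\label{equivalent}
For every $n\geq2$ and $A>0$ there is $c>0$ with the following property. For all large $L$ there is a set $\Cc$ of at least $e^{cL}$ primitive oriented closed geodesics of length at most $L$ such that
\[\big|\lambda_j(\rho(\gamma))-\lambda_j(\rho(\eta))\big|\leq L^{-A}\]
for all $\gamma,\eta\in\Cc$, all $j=1,\dots,n$ and all $\rho\in\Hit_n(S)$.
\end{thm}

Parreau \cite{Par} compactified $\Hit_n(S)$ by adding the projective classes of the limits $\gamma\mapsto\lim_i\lambda(\rho_i(\gamma))/t_i$, where $t_i\to\infty$. These limits record translation vectors of actions of $\Gamma$ on Euclidean buildings. For this family of length functions, the answer to Leininger's question is positive.

\begin{cor}\label{boundary}
For every $n$, there are arbitrarily large sets of primitive closed geodesics which have the same length vector at every boundary point of $\Hit_n(S)$.
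\end{cor}

\begin{proof}
Divide the inequality in Theorem \ref{equivalent} by $t_i$ and pass to the limit.
\end{proof}

A version of these statements for the other higher Teichm\"uller spaces is given in Proposition \ref{general}.

We turn to the collar lemma. It was extended to Hitchin representations by Lee-Zhang \cite{LZ}, and to other classes of representations by Burger-Pozzetti \cite{BuP}, Beyrer-Pozzetti \cite{BP} and Beyrer-Guichard-Labourie-Pozzetti-Wienhard \cite{BGLPW}. These results control a simple root length of one curve only through a weight-type length of the other. For two curves this cannot be avoided: Beyrer-Pozzetti \cite[Theorem 7.1]{BP} constructed a sequence in $\Hit_3(S)$ along which $\alpha_1$ tends to $0$ on two intersecting curves. We show that a collar lemma for simple roots alone does hold once more curves are allowed.

Write $\gamma^-$ and $\gamma^+$ for the repelling and attracting fixed points of $\gamma$ on the circle $\bG$. We say that $\gamma_1,\dots,\gamma_N\in\Gamma$ \emph{cross coherently} if $\gamma_1^-,\dots,\gamma_N^-,\gamma_1^+,\dots,\gamma_N^+$ are distinct and occur in this cyclic order.

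\begin{thm}\label{collar}
Let $\rho\in\Hit_n(S)$ and $1\leq k\leq n-1$. Suppose that $\gamma_1,\dots,\gamma_N$ cross coherently, and put $r_i=e^{\alpha_k(\rho(\gamma_i))}-1$. Then
\[\sum_{i=1}^{N-1}\sqrt{r_ir_{i+1}}\ \geq\ N+1-2k(n-k).\]
\end{thm}

The right hand side is positive as soon as $N\geq 2k(n-k)$. For $n=N=2$ we get $r_1r_2\geq1$, which is the form of the classical lemma that appears in \cite{LZ}. With more curves, the bound on the lengths depends on neither $n$ nor $S$.

\begin{cor}\label{universal}
Let $\rho\in\Hit_n(S)$ and $1\leq k\leq n-1$.
\begin{enumerate}
\item Among any $8k(n-k)$ elements of $\Gamma$ with pairwise crossing axes, there is one with $\alpha_k(\rho(\gamma))>\log(3/2)$.
\item If a closed geodesic $\gamma$ has $2n^2$ pairwise crossing lifts, then $\alpha_k(\rho(\gamma))>\log(3/2)$.
\end{enumerate}
\end{cor}

\begin{proof}
The endpoints of $m$ pairwise crossing axes can be labelled $p_1,\dots,p_{2m}$ in cyclic order so that the axes join $p_i$ to $p_{i+m}$. The elements that repel from one of $p_1,\dots,p_m$ cross coherently, and so do the others. In (1), we therefore have $N=4k(n-k)$ coherently crossing elements. The right hand side in Theorem \ref{collar} is then larger than $(N-1)/2$, so some $r_i$ exceeds $1/2$. Part (2) follows, because $8k(n-k)\leq 2n^2$ and $\alpha_k$ is invariant under conjugation.
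\end{proof}

The same method gives a bound that grows linearly with the curve. Parameterize closed geodesics by arc length and regard them as orbits in $T^1S$.

\begin{thm}\label{gaps}
For every $n$ there are a nonempty open set $\Uc\subset T^1S$ and $c>0$ such that
\[\alpha_k(\rho(\gamma))\geq c\cdot(\text{time spent by $\gamma$ in }\Uc)\]
for all closed geodesics $\gamma$, all $k$ and all $\rho\in\Hit_n(S)$.
\end{thm}

By Kifer's large deviation theorem for closed orbits \cite{Kif}, almost all long closed geodesics spend a definite fraction of their time in $\Uc$. They therefore satisfy $\alpha_k(\rho(\gamma))\geq c'\ell(\gamma)$, for a fixed $c'>0$ and for all $\rho$ simultaneously. For one $\rho$ at a time, such a bound follows from the theorem of Potrie-Sambarino \cite{PS} that $\alpha_k$ has entropy one. What is new here is that the exceptional curves do not depend on $\rho$.

Two questions are not settled in this paper. We do not decide whether the error in Theorem \ref{equivalent} can be removed, and we do not claim that the number $2k(n-k)$ in Theorem \ref{collar} is optimal for $n\geq 3$.

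The proofs go in three steps. The cross ratios of Labourie \cite{Lab2} and Martone-Zhang \cite{MZ} assign to each box $B$ of geodesics a mass $\mu_j(B)\geq0$, for $j=1,\dots,n-1$. In the first step we use total positivity to attach to each geodesic a probability measure on the $j$-element subsets of $\{1,\dots,n\}$. These measures move upwards as the geodesic rotates, and there is only a bounded amount of room to move. This gives our main inequality (Proposition \ref{chain}), which bounds the masses of any chain of mutually crossing boxes. Its closest relative is a result of Reid \cite[Lemma 4.10]{Rei}, who showed that boundary currents of $\Hit_n(S)$ have no ``$n$-intersection''. We need an estimate before rescaling, and for every $j$.

Which box of a chain has small mass depends on $\rho$. In the second step we remove this dependence by passing to one box that has a translate inside every box of the chain. A contraction estimate in the spirit of Birkhoff \cite{Bir} then produces semigroups in $\Gamma$ on which every Jordan projection is almost additive. Permuting the factors of a product proves Theorem \ref{equivalent}. (Words whose values agree up to a bounded factor for all nonnegative matrices can also be obtained from the tropical semigroup identities of Izhakian-Merlet \cite{IM}. We do not use these.)

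In the third step we project the flag curve monotonically to a line, where $\rho(\gamma)$ acts as a contraction of ratio $e^{-\alpha_k}$. This technique is taken from Zhang \cite[Section 2]{Zha}, Lee-Zhang \cite{LZ} and Beyrer-Pozzetti \cite{BP}. Comparing two such projections shows that between two crossing curves of small $\alpha_k$-length there is a box on which $\mu_{k-1}+\mu_{k+1}$ is large. Theorem \ref{collar} then follows from the first step.

Section \ref{sec:positivity} collects the facts about total positivity that we use. The uniform inequalities are proved in Section \ref{sec:uniform}. We prove Theorem \ref{equivalent} in Section \ref{sec:equivalent}, and Theorems \ref{collar} and \ref{gaps} in Section \ref{sec:roots}.

\tableofcontents

\section{Total positivity and the flag curve}\label{sec:positivity}

\subsection{Totally positive matrices}

\begin{notation}
Let $\Ic_j$ be the set of $j$-element subsets of $\{1,\dots,n\}$. Write $I\leq J$ if, for every $i$, the $i$-th smallest element of $I$ is at most that of $J$. This makes $\Ic_j$ a distributive lattice, with least and greatest elements
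\[C_j=\{1,\dots,j\}\quad\text{and}\quad R_j=\{n-j+1,\dots,n\}.\]
Let $h(I)$ be the sum of the elements of $I$ minus the sum of those of $C_j$. Then $0\leq h\leq j(n-j)$, and $h(J)\geq h(I)+1$ when $I<J$. We write $\Delta_{I,J}(M)$ for the minor of $M$ with rows $I$ and columns $J$. The empty minor is $1$.
\end{notation}

Let $U$ be the group of lower triangular unipotent $n\times n$ matrices. Let $s_a(t)\in U$ be the matrix whose only nonzero off-diagonal entry is $t$, in position $(a+1,a)$. Denote by $U_{\geq0}$ the semigroup generated by the $s_a(t)$ with $t\geq0$, and by $U_{>0}$ the set of $u\in U$ such that $\Delta_{I,J}(u)>0$ whenever $I\geq J$. The following facts are classical (see Lusztig \cite{Lus}). All minors of an element of $U_{\geq0}$ are nonnegative. The set $U_{>0}$ is open in $U$, its closure is $U_{\geq0}$, and
\[U_{>0}U_{\geq0}=U_{\geq0}U_{>0}=U_{>0}.\]
We write $v\prec u$ if $v^{-1}u\in U_{>0}$, and $v\preceq u$ if $v^{-1}u\in U_{\geq0}$.

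Two identities will be used repeatedly. Put $C_j'=C_{j-1}\cup\{j+1\}$. Right multiplication by $s_a(t)$ is a column operation, so
\begin{equation}\label{column}
\Delta_{I,C_j}(Ms_a(t))=\begin{cases}\Delta_{I,C_j}(M)+t\,\Delta_{I,C_j'}(M)&\text{if }a=j,\\ \Delta_{I,C_j}(M)&\text{if }a\neq j.\end{cases}
\end{equation}
Next, let $I=T\cup\{b\}$ and $I'=T\cup\{b+1\}$ be elements of $\Ic_j$, so that $I'$ covers $I$. The Desnanot-Jacobi identity says that for every matrix,
\begin{equation}\label{jacobi}
\Delta_{I,C_j}\Delta_{I',C_j'}-\Delta_{I',C_j}\Delta_{I,C_j'}=\Delta_{T,C_{j-1}}\Delta_{I\cup I',C_{j+1}}.
\end{equation}

\begin{notation}
For $u\in U_{>0}$ and $I\in\Ic_j$, put $u_I=\Delta_{I,C_j}(u)$ and $u^I=\Delta_{R_j,I}(u)$. These numbers are positive, and $u_{C_j}=u^{R_j}=1$.
\end{notation}

The next lemma is well known; compare Skandera \cite{Ska} for part (1).

\begin{lem}\label{monotone}
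Let $u\in U_{>0}$ and $w\in U_{\geq0}$.
\begin{enumerate}
\item For all $I,J\in\Ic_j$, we have $u_Iu_J\leq u_{I\wedge J}u_{I\vee J}$ and $u^Iu^J\leq u^{I\wedge J}u^{I\vee J}$.
\item The function $I\mapsto (uw)_I/u_I$ is nondecreasing on $\Ic_j$, and $I\mapsto (wu)^I/u^I$ is nonincreasing.
\end{enumerate}
\end{lem}

\begin{proof}
Transposition about the antidiagonal reverses products and preserves $U_{>0}$ and $U_{\geq0}$. It exchanges $u^I$ with $u_{I^*}$, where $I^*=\{n+1-i:i\in I\}$, and $I\mapsto I^*$ reverses the order. Hence only the statements about $u_I$ need proof.

Proof of (1). Since the lattice is distributive, the ratio of the two sides is a product of similar ratios in which $I$ and $J$ both cover $I\wedge J$. In that case $I=T\cup\{a+1,c\}$ and $J=T\cup\{a,c+1\}$, with $a+1<c$. Omitting $T$ from the notation, the three-term Pl\"ucker relation gives
\[u_{a,c}\,u_{a+1,c+1}-u_{a+1,c}\,u_{a,c+1}=u_{a,a+1}\,u_{c,c+1}>0.\]

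Proof of (2). By induction we may take $w=s_a(t)$. By \eqref{column}, the function is constant unless $a=j$, when it equals $1+t\,\Delta_{I,C_j'}(u)/\Delta_{I,C_j}(u)$. The right hand side of \eqref{jacobi} is nonnegative, so this does not decrease when $I$ is replaced by an element that covers it.
\end{proof}

We will combine this with the inequality of Fortuin-Kasteleyn-Ginibre \cite{FKG}.

\begin{thm}[FKG inequality]
Let $p$ be a probability measure on a finite distributive lattice, with $p(I)p(J)\leq p(I\wedge J)p(I\vee J)$ for all $I,J$. Then $\E_p[\phi\psi]\geq\E_p[\phi]\,\E_p[\psi]$ for all nondecreasing functions $\phi$ and $\psi$.
\end{thm}

\subsection{The flag curve}

Given a basis $e_1,\dots,e_n$ of $\R^n$, let $F_0$ and $F_\infty$ be the flags whose $j$-dimensional subspaces are $\langle e_1,\dots,e_j\rangle$ and $\langle e_{n-j+1},\dots,e_n\rangle$ respectively. The following is due to Labourie \cite{Lab1} and Fock-Goncharov \cite[Theorem 1.15]{FG}.

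\begin{thm}[Labourie, Fock-Goncharov]\label{positive}
Let $\rho\in\Hit_n(S)$. There is a continuous $\rho$-equivariant map $\xi$ from $\bG$ to the space of complete flags in $\R^n$ which sends $\gamma^+$ to the attracting flag of $\rho(\gamma)$ for every $\gamma\neq1$, and is positive in the following sense. Choose $z_\infty\in\bG$, and order $\bG\setminus\{z_\infty\}$ by the orientation. Then there is a basis in which $\xi(z_\infty)=F_\infty$ and $\xi(x)=g(x)F_0$ for $x\neq z_\infty$, where $g(x)\in U$ and $g(x)\prec g(x')$ whenever $x<x'$.
\end{thm}

We call these \emph{coordinates based at $z_\infty$}. After changing the basis by an element of $U$, we may assume that $g(z)=1$ at any given point $z$. We then say that the coordinates are \emph{normalized at $z$}.

{\bf From now on, $\rho$ denotes a Hitchin representation and $\xi^j(x)$ the $j$-dimensional subspace of $\xi(x)$. We drop $\rho$ from expressions such as $\alpha_k(\rho(\gamma))$.}

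\subsection{Masses of boxes}

For $x,x'\in\bG$, let $[x,x']$ be the closed arc running from $x$ to $x'$ in the positive direction. A \emph{box} is a product $Y\times X$ of two disjoint closed arcs. We think of it as the set of geodesics that go from $Y$ to $X$.

\begin{definition}
Let $\hat x$ span the line $\bigwedge^j\xi^j(x)$, and let $\theta_y$ be the functional on $\bigwedge^j\R^n$ given by wedging with a generator of $\bigwedge^{n-j}\xi^{n-j}(y)$. The \emph{$j$-th mass} of the box $B=[y,y']\times[x,x']$ is
\[\mu_j(B)=\log\left|\frac{\theta_y(\hat x)\,\theta_{y'}(\hat x')}{\theta_y(\hat x')\,\theta_{y'}(\hat x)}\right|.\]
In particular, $\mu_0=\mu_n=0$.
\end{definition}

Clearly $\mu_j$ is $\Gamma$-invariant, and it is additive when either arc is subdivided. To compute it, put
\[K_j(v,u)=\Delta_{R_j,C_j}(v^{-1}u)\]
for $v,u\in U$. This is positive if $v\prec u$. Up to a sign depending only on $j$ and $n$, it is the determinant of the first $j$ columns of $u$ together with the first $n-j$ columns of $v$. For $v\preceq v'\prec u\preceq u'$, define
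\[\mu_j(v,v';u,u')=\log\frac{K_j(v,u)\,K_j(v',u')}{K_j(v,u')\,K_j(v',u)}.\]
In coordinates where $y\leq y'<x\leq x'$, we have $\mu_j(B)=\mu_j(g(y),g(y');g(x),g(x'))$.

Now suppose that $v\prec1\prec u$. By the Cauchy-Binet formula,
\[p_{v,u}(I)=\frac{(v^{-1})^I\,u_I}{K_j(v,u)}\]
is a probability measure on $\Ic_j$. It satisfies the hypothesis of the FKG inequality by (1) of Lemma \ref{monotone}. If $v\preceq v'\prec1\prec u\preceq u'$, then by (2) of the same lemma, the functions
\begin{equation}\label{phipsi}
\phi(I)=\frac{u'_I}{u_I}\quad\text{and}\quad\psi(I)=\frac{(v'^{-1})^I}{(v^{-1})^I}
\end{equation}
are positive and nondecreasing. Writing $\E$ for expectation with respect to $p_{v,u}$, we have
\begin{equation}\label{expectation}
\mu_j(v,v';u,u')=\log\frac{\E[\phi\psi]}{\E[\phi]\,\E[\psi]}\quad\text{and}\quad p_{v',u'}=\frac{\phi\psi}{\E[\phi\psi]}\,p_{v,u}.
\end{equation}

\begin{lem}\label{nonnegative}
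If $v\preceq v'\prec u\preceq u'$, then $\mu_j(v,v';u,u')\geq0$. Consequently, if $B\subset B'$ are boxes, then $0\leq\mu_j(B)\leq\mu_j(B')$.
\end{lem}

\begin{proof}
Since $U_{>0}$ is open and has $1$ in its closure, there is $w$ with $v'\prec w\prec u$. Multiplying all four matrices on the left by $w^{-1}$, we may assume that $w=1$. Now apply the FKG inequality to \eqref{expectation}. The second statement follows by additivity.
\end{proof}

For boxes, this is the positivity of the cross ratio proved in \cite{Lab2,MZ}. We will also need it for flags that are not on the curve $\xi$.

\subsection{Root coordinates}

Fix $k\in\{1,\dots,n-1\}$.

\begin{definition}
For $y\in\bG$, choose a basis $a_1,\dots,a_n$ of $(\R^n)^*$ such that $a_1,\dots,a_j$ span the annihilator of $\xi^{n-j}(y)$ for each $j$. For $x\neq y$, let $\hat x$ span $\bigwedge^k\xi^k(x)$ and put
\[f_y(x)=-\frac{(a_1\wedge\dots\wedge a_{k-1}\wedge a_{k+1})(\hat x)}{(a_1\wedge\dots\wedge a_{k-1}\wedge a_k)(\hat x)}.\]
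For an arc $X=[x,x']$ not containing $y$, put $\nu_y(X)=|f_y(x')-f_y(x)|$.
\end{definition}

A different basis changes $f_y$ by an invertible affine map of $\R$. Thus $\nu_y$ is well defined up to a positive factor, which will cancel in all our formulas. In coordinates, we take $a_j$ to be row $n+1-j$ of $g(y)^{-1}$. Then $f_y(x)=f(g(y),g(x))$ for $y<x$, where
\[f(v,u)=-\frac{\Delta_{R_k',C_k}(v^{-1}u)}{K_k(v,u)}\quad\text{and}\quad R_k'=R_{k-1}\cup\{n-k\}.\]

\begin{lem}\label{root}
Put $D(v,u)=K_{k-1}(v,u)K_{k+1}(v,u)/K_k(v,u)^2$.
\begin{enumerate}
\item Let $v\prec u$. For $t\geq 0$, the function $t\mapsto f(v,us_a(t))$ is constant if $a\neq k$, and has derivative $D(v,us_k(t))>0$ if $a=k$.
\item The function $f_y$ is strictly monotone on $\bG\setminus\{y\}$.
\item If $\gamma\neq1$ and $\gamma^-\notin X$, then $\nu_{\gamma^-}(\gamma X)=e^{-\alpha_k(\gamma)}\nu_{\gamma^-}(X)$.
\end{enumerate}
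\end{lem}

\begin{proof}
For (1), differentiate using \eqref{column}, and apply \eqref{jacobi} with $I=R_k'$ and $I'=R_k$.

For (2), take a closed arc not containing $y$, and coordinates in which $y$ precedes it. If $x<x'$ lie in the arc, then $g(x)^{-1}g(x')$ is a product of matrices $s_a(t)$ with $t>0$. The index $a=k$ occurs, because the $(k+1,k)$ entry of the product is positive. Now use (1).

For (3), take the $a_j$ to be eigenvectors of $\rho(\gamma)$ acting on $(\R^n)^*$. Then $f_{\gamma^-}(\gamma x)=\pm e^{-\alpha_k(\gamma)}f_{\gamma^-}(x)$.
\end{proof}

\section{Inequalities that are uniform on the Hitchin component}\label{sec:uniform}

\subsection{Chains of boxes}

\begin{definition}
The boxes $B_1,\dots,B_m$ form a \emph{chain} if $B_i=[y_{i-1},y_i]\times[x_{i-1},x_i]$, where $y_0,\dots,y_m,x_0,\dots,x_m$ are distinct and occur in this cyclic order.
\end{definition}

\begin{prop}\label{chain}
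For every $\rho\in\Hit_n(S)$, every $j$ and every chain $B_1,\dots,B_m$,
\[\sum_{i=1}^m\Big(1-e^{-\mu_j(B_i)/2}\Big)\leq j(n-j).\]
\end{prop}

\begin{proof}
Use coordinates based at a point between $x_m$ and $y_0$, and normalized at a point between $y_m$ and $x_0$. Let $p_i=p_{g(y_i),g(x_i)}$. Fix $i$, let $\phi$ and $\psi$ be the functions \eqref{phipsi} for the box $B_i$, and let $\E$ be expectation for $p_{i-1}$. By \eqref{expectation} and the Cauchy-Schwarz inequality,
\[e^{-\mu_j(B_i)/2}\geq\frac{\E[\sqrt{\phi\psi}]}{\sqrt{\E[\phi\psi]}}=\sum_I\sqrt{p_{i-1}(I)p_i(I)}\geq\sum_I\min\{p_{i-1}(I),p_i(I)\}.\]
If $Q=\{I:p_i(I)>p_{i-1}(I)\}$, this says that
\[1-e^{-\mu_j(B_i)/2}\leq p_i(Q)-p_{i-1}(Q).\]

The function $h-\mathbf{1}_Q$ is nondecreasing, since $h$ grows by at least $1$ along every strict inequality in $\Ic_j$. The density $p_i/p_{i-1}$ is a multiple of $\phi\psi$, so it is also nondecreasing. Hence the FKG inequality gives $\E_{p_i}[h-\mathbf{1}_Q]\geq\E_{p_{i-1}}[h-\mathbf{1}_Q]$, and therefore
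\[1-e^{-\mu_j(B_i)/2}\leq\E_{p_i}[h]-\E_{p_{i-1}}[h].\]
Sum over $i$. The right hand side telescopes, and $0\leq h\leq j(n-j)$.
\end{proof}

\subsection{Nested arcs}

\begin{notation}
For a closed arc $X=[x,x']$ with $x\neq x'$, let $X^c=[x',x]$. If $X'\subset\Int X$ is another closed arc, put $d_j(X,X')=\mu_j(X^c\times X')$. For a function $\chi$ on a finite set, put $\osc\chi=\max\chi-\min\chi$.
\end{notation}

\begin{lem}\label{covariance}
Let $\phi,\psi,\chi$ be functions on a finite probability space, with $\phi,\psi>0$. Then
\[\left|\frac{\E[\chi\phi]}{\E[\phi]}-\E[\chi]\right|\leq\frac{\osc\chi\cdot\osc\log\phi}{4}\quad\text{and}\quad\log\frac{\E[\phi\psi]}{\E[\phi]\,\E[\psi]}\leq\frac{\osc\log\phi\cdot\osc\log\psi}{4}.\]
\end{lem}

\begin{proof}
For any probability measure, the covariance of two functions is at most a quarter of the product of their oscillations in absolute value. The derivative of $s\mapsto\E[\chi\phi^s]/\E[\phi^s]$ is the covariance of $\chi$ and $\log\phi$ for the measure with density proportional to $\phi^s$. The mixed derivative of $(s,t)\mapsto\log\E[\phi^s\psi^t]$ is the covariance of $\log\phi$ and $\log\psi$ for the measure with density proportional to $\phi^s\psi^t$. Integrate over $[0,1]$ and $[0,1]^2$ respectively.
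\end{proof}

\begin{prop}\label{contraction}
Let $X_1$ and $X_2$ be closed arcs with $X_2\subset\Int X_1$.
\begin{enumerate}
\item If $X_1\subset\Int X_0$, then $d_j(X_0,X_2)\leq\frac14\,d_j(X_0,X_1)\,d_j(X_1,X_2)$.
\item If $y\notin X_1$, then $\nu_y(X_2)\leq\frac14\,d_k(X_1,X_2)\,\nu_y(X_1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $X_1=[z,z_\infty]$ and $X_2=[x,x']$. Use coordinates based at $z_\infty$ and normalized at $z$. Put $u=g(x)$ and $u'=g(x')$, and define $\phi$ on $\Ic_j$ by \eqref{phipsi}. Since $\phi$ is nondecreasing and $\phi(C_j)=1$,
\[\osc\log\phi=\log\phi(R_j)=\log\frac{K_j(1,u')}{K_j(1,u)}=d_j(X_1,X_2).\]
In the last equality we used that $\theta_{z_\infty}$ takes the same value on the wedge of the first $j$ columns of any element of $U$.

Proof of (1). Write $X_0^c=[y,y']$, so that $y<y'<z$. Put $v=g(y)$ and $v'=g(y')$, and define $\psi$ by \eqref{phipsi}. Since $\psi(R_j)=1$, we find in the same way that
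\[\osc\log\psi=-\log\psi(C_j)=\log\frac{K_j(v,1)}{K_j(v',1)}=d_j(X_0,X_1).\]
Now apply the second inequality of Lemma \ref{covariance} to \eqref{expectation}.

Proof of (2). Take $j=k$ and $v=g(y)$, so that $v\prec 1$, and let
\[\chi(I)=\Delta_{R_k',I}(v^{-1})/(v^{-1})^I.\]
Left multiplication by $s_{n-k}(t)$ is a row operation, which gives
\[(s_{n-k}(t)v^{-1})^I/(v^{-1})^I=1+t\chi(I).\]
Thus $\chi$ is nonincreasing, by (2) of Lemma \ref{monotone}. Its extreme values are $\chi(C_k)=-f_y(z)$ and $\chi(R_k)=-f_y(z_\infty)$, so $\osc\chi=\nu_y(X_1)$. By the Cauchy-Binet formula, with expectations taken for $p_{v,u}$,
\[-f_y(x)=\E[\chi]\quad\text{and}\quad-f_y(x')=\E[\chi\phi]/\E[\phi].\]
The first inequality of Lemma \ref{covariance} finishes the proof.
\end{proof}

\subsection{A box that is small for every representation}

\begin{prop}\label{small}
For every $n$ there are a closed arc $X$ and an element $W\in\Gamma$, with $WX\subset\Int X$, such that
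\[d_j(X,W^tX)\leq4^{1-t}\]
for all integers $t\geq1$, all $j$ and all $\rho\in\Hit_n(S)$.
\end{prop}

\begin{proof}
Fix any chain $B_1,\dots,B_m$ with $m=3\sum_jj(n-j)$. Given $\rho$, sum the inequalities of Proposition \ref{chain} over $j$. We find an index $i$, depending on $\rho$, such that $1-e^{-\mu_j(B_i)/2}\leq1/3$ for all $j$. For this index, $\mu_j(B_i)\leq2\log(3/2)<1$.

The geodesic flow of $S$ is topologically transitive. Hence there is a pair of distinct points of $\bG$ whose $\Gamma$-orbit meets the interior of every $B_i$. A sufficiently small box $B=Y\times X_0$ containing this pair in its interior has, for every $i$, a translate contained in $B_i$. The box $B$ was chosen without reference to $\rho$. By invariance and Lemma \ref{nonnegative},
\[\mu_j(B)\leq\min_i\mu_j(B_i)<1\quad\text{for all $j$ and all $\rho$}.\]

Put $X=Y^c$. Pairs of fixed points of elements of $\Gamma$ are dense in $\bG\times\bG$, so we can choose $W$ with $(W^-,W^+)\in\Int B$. After replacing $W$ by a power, $WX\subset X_0\subset\Int X$. This proves the case $t=1$. By (1) of Proposition \ref{contraction} and invariance,
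\[d_j(X,W^{t+1}X)\leq\tfrac14\,d_j(X,WX)\,d_j(X,W^tX),\]
and the general case follows by induction.
\end{proof}

\section{Almost equivalent curves}\label{sec:equivalent}

\subsection{Almost additive semigroups}

For closed arcs $X'\subset\Int X$, let
\[\Sigma(X,X')=\{\gamma\in\Gamma:\gamma X\subset X'\}.\]
This is a semigroup. Each of its elements is nontrivial and satisfies $(\gamma^-,\gamma^+)\in X^c\times X'$. The next lemma rests on the familiar expression of periods through cross ratios.

\begin{lem}\label{additive}
If $\gamma,\eta\in\Sigma(X,X')$, then $|\omega_j(\gamma\eta)-\omega_j(\gamma)-\omega_j(\eta)|\leq d_j(X,X')$.
\end{lem}

\begin{proof}
Let $\Gamma$ act on $\bigwedge^j\R^n$ through lifts of determinant $\pm1$; signs will play no role. Let $e$ span $\bigwedge^j\xi^j((\gamma\eta)^+)$. Since $\eta\cdot(\gamma\eta)^+=(\eta\gamma)^+$, the vector $e'=\eta e$ spans $\bigwedge^j\xi^j((\eta\gamma)^+)$. We have $\gamma e'=\pm\exp(\omega_j(\gamma\eta))\,e$ and $\theta_{\gamma^-}\circ\gamma=\pm\exp(\omega_j(\gamma))\,\theta_{\gamma^-}$, and similarly for $\eta$. Therefore
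\[\omega_j(\gamma\eta)-\omega_j(\gamma)=\log\left|\frac{\theta_{\gamma^-}(e')}{\theta_{\gamma^-}(e)}\right|\quad\text{and}\quad\omega_j(\eta)=\log\left|\frac{\theta_{\eta^-}(e')}{\theta_{\eta^-}(e)}\right|.\]
Up to sign, the difference of these two numbers is the mass of the (possibly degenerate) box in $X^c\times X'$ whose arcs have endpoints $\gamma^-,\eta^-$ and $(\gamma\eta)^+,(\eta\gamma)^+$. Now apply Lemma \ref{nonnegative}.
\end{proof}

\subsection{Proof of Theorem \ref{equivalent}}

Let $X$ and $W$ be given by Proposition \ref{small}, and fix an integer $s\geq A+1$. Choose $a,b\in\Gamma$ such that $aX$ and $bX$ are disjoint subsets of $\Int X$. The constants $M_1,M_2$ below depend only on these choices.

Let $t\geq4$ and $m=2^t$. For each of the $m$ positive words $\sigma$ of length $t$ in $a$ and $b$, put $\gamma_\sigma=W^{st}\sigma$. The arcs $\gamma_\sigma X$ are pairwise disjoint and contained in $W^{st}X$. Hence the $\gamma_\sigma$ freely generate a free subsemigroup of $\Sigma(X,W^{st}X)$. Let $P$ be the set of products in which every $\gamma_\sigma$ occurs exactly once. Then $|P|=m!$, and the triangle inequality in the hyperbolic plane gives
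\[\ell(\pi)\leq M_1t2^t\quad\text{for all }\pi\in P.\]

By Lemma \ref{additive} and Proposition \ref{small}, for every $\pi\in P$ and every $\rho$,
\[\Big|\omega_j(\pi)-\sum_\sigma\omega_j(\gamma_\sigma)\Big|\leq m\cdot4^{1-st}.\]
Since $\lambda_j=\omega_j-\omega_{j-1}$, any $\pi,\pi'\in P$ satisfy
\begin{equation}\label{error}
|\lambda_j(\pi)-\lambda_j(\pi')|\leq4m\cdot4^{1-st}\leq4^{-(s-1)t}.
\end{equation}

Given a large $L$, let $t$ be the largest integer with $M_1t2^t\leq L$. Then $L\leq4M_1t2^t\leq4^t$, so the right hand side of \eqref{error} is at most $L^{-A}$. Also,
\[\log|P|\geq m\log(m/e)\geq t2^t/2\geq L/(8M_1).\]

It remains to pass from $P$ to primitive conjugacy classes. The axes of the elements of $P$ run from $X^c$ to $WX$, so they all meet a fixed ball in the hyperbolic plane. A closed geodesic of length at most $L$ has $O(L)$ lifts that meet this ball. Each $\pi\in P$ is the $q$-th power of a primitive element, for some $q=O(L)$, and $\pi$ is determined by $q$ and its oriented axis. Thus, for some value of $q$, the $q$-th roots of elements of $P$ represent at least $|P|/(M_2L^2)$ distinct primitive oriented closed geodesics. Let $\Cc$ be the set of these geodesics. Taking $q$-th roots divides Jordan projections by $q$, so \eqref{error} remains valid on $\Cc$. Finally, $|\Cc|\geq e^{cL}$ for $c=1/(9M_1)$ and all large $L$. \qed

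\subsection{Other higher Teichm\"uller spaces}

If we give up the rates, much less than total positivity is needed. A projective Anosov representation $\rho:\Gamma\to PGL(d,\R)$ has continuous, transverse, equivariant limit maps $\xi^1$ and $\xi^{d-1}$, which send $\gamma^+$ to the attracting line and hyperplane of $\rho(\gamma)$. So $\mu_1$ is defined as before. We say that $\rho$ has \emph{positive cross ratio} if $\mu_1(B)\geq0$ for every box $B$. Maximal representations \cite{MZ}, and more generally $\Theta$-positive representations \cite{BGLPW}, have this property after composition with suitable linear representations.

\begin{prop}\label{general}
For all $d$, $N$ and $\epsilon>0$, there is a set $\Cc$ of $N$ primitive oriented closed geodesics such that $|\lambda_1(\rho(\gamma))-\lambda_1(\rho(\eta))|\leq\epsilon$ for all $\gamma,\eta\in\Cc$ and all $\rho:\Gamma\to PGL(d,\R)$ with positive cross ratio.
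\end{prop}

\begin{proof}
We replace Proposition \ref{chain} by a determinant argument like the one in \cite{Rei}. Consider a chain $B_1,\dots,B_d$, and the $(d+1)\times(d+1)$ matrix with entries $\theta_{y_i}(\hat x_j)$. It is singular. By transversality and continuity, we may choose the lifts so that all its entries are positive. In the expansion of its determinant, removing an inversion of two adjacent entries of a permutation multiplies the absolute value of the term by the exponential of the mass of a box. Any nontrivial permutation can be brought to the identity by such moves, and the last move uses one of the $B_i$. Hence every other term is at most $\exp(-\min_i\mu_1(B_i))$ times the diagonal term in absolute value. It follows that $\min_i\mu_1(B_i)\leq\log(d+1)!$.

Given a chain of $dr$ boxes, enclose each successive group of $r$ of them in one box, to get a chain of $d$ boxes. By additivity, one of the original boxes has mass at most $\delta=\log((d+1)!)/r$. As in the proof of Proposition \ref{small}, there is then a box $X^c\times X'$ with nonempty interior whose mass is at most $\delta$ for all $\rho$. Choose $m$ with $(m-1)!\geq N$, and then $r$ with $2m\delta\leq\epsilon$.

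Pick $\eta_1,\dots,\eta_m\in\Sigma(X,X')$ whose axes project to $m$ distinct unoriented closed geodesics. The proof of Lemma \ref{additive} applies with $j=1$. Thus, for any $q\geq 1$, the products of $\eta_1^q,\dots,\eta_m^q$ in all possible orders have the same value of $\lambda_1$ up to $2m\delta$. The closed geodesic of such a product follows those of the $\eta_i$ in turn, for times $q\ell(\eta_i)-O(1)$, with transitions of bounded length. Lifts of distinct closed geodesics stay close only for a bounded time. So for large $q$, the $(m-1)!$ cyclic orders give distinct primitive closed geodesics.
\end{proof}

\section{Lower bounds for simple root lengths}\label{sec:roots}

\subsection{Two crossing curves}

We need one fact about the action of $\Gamma$ on its boundary. It is Lemma 2.2 of Lee-Zhang \cite{LZ}, applied to the elements $\gamma$, $\eta$ and $\gamma\eta\gamma^{-1}$.

\begin{lem}[Lee-Zhang]\label{order}
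If $\gamma,\eta$ cross coherently, then $\gamma^+$, $\gamma\eta^+$, $\eta\gamma^+$, $\eta^+$ occur in this order along $[\gamma^+,\eta^+]$.
\end{lem}

\begin{prop}\label{two}
Suppose that $\gamma,\eta$ cross coherently, and let $B=[\gamma^-,\eta^-]\times[\gamma^+,\eta^+]$. Then
\[\big(e^{\alpha_k(\gamma)}-1\big)\big(e^{\alpha_k(\eta)}-1\big)\geq e^{-\mu_{k-1}(B)-\mu_{k+1}(B)}.\]
\end{prop}

\begin{proof}
Put $J=[\gamma^+,\eta^+]$ and $M=\mu_{k-1}(B)+\mu_{k+1}(B)$. By Lemma \ref{order}, the subarcs $\gamma J=[\gamma^+,\gamma\eta^+]$ and $\eta J=[\eta\gamma^+,\eta^+]$ of $J$ do not overlap. Parts (2) and (3) of Lemma \ref{root} therefore give
\begin{equation}\label{odds}
\frac{\nu_{\gamma^-}(\eta J)}{\nu_{\gamma^-}(\gamma J)}\leq e^{\alpha_k(\gamma)}-1\quad\text{and}\quad\frac{\nu_{\eta^-}(\gamma J)}{\nu_{\eta^-}(\eta J)}\leq e^{\alpha_k(\eta)}-1.
\end{equation}

Use coordinates based at a point between $\eta^+$ and $\gamma^-$, and put $v=g(\gamma^-)$ and $v'=g(\eta^-)$. By Theorem \ref{positive}, there is a path $u(t)$ in $U$ which passes successively through $g(\gamma^+)$, $g(\gamma\eta^+)$, $g(\eta\gamma^+)$ and $g(\eta^+)$, at times $0=t_0\leq t_1\leq t_2\leq t_3$, and which consists of finitely many pieces of the form $u(t_*+t)=u(t_*)s_a(t)$ with $t\geq0$. In particular, $u(t)\preceq u(t')$ for $t\leq t'$. Let $Z$ be the set of times in $[t_0,t_1]$ that belong to pieces with $a=k$, and let $Z'$ be the corresponding subset of $[t_2,t_3]$. By (1) of Lemma \ref{root},
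\[\nu_{\gamma^-}(\gamma J)=\int_ZD(v,u(t))\,dt\quad\text{and}\quad\nu_{\gamma^-}(\eta J)=\int_{Z'}D(v,u(t))\,dt.\]
The same formulas hold for $\nu_{\eta^-}$, with $v'$ in place of $v$.

For $t\leq t'$, the definition of $D$ gives
\[\log\frac{D(v,u(t))\,D(v',u(t'))}{D(v,u(t'))\,D(v',u(t))}=(\mu_{k-1}+\mu_{k+1}-2\mu_k)\big(v,v';u(t),u(t')\big).\]
By Lemma \ref{nonnegative} and additivity along the path, each $\mu_j(v,v';u(t),u(t'))$ lies between $0$ and $\mu_j(B)$. So the right hand side is at most $M$. Clear denominators and integrate over $t\in Z$ and $t'\in Z'$, to get
\[\nu_{\gamma^-}(\gamma J)\,\nu_{\eta^-}(\eta J)\leq e^M\,\nu_{\gamma^-}(\eta J)\,\nu_{\eta^-}(\gamma J).\]
Together with \eqref{odds}, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{collar}}

The boxes $B_i=[\gamma_i^-,\gamma_{i+1}^-]\times[\gamma_i^+,\gamma_{i+1}^+]$, for $i=1,\dots,N-1$, form a chain. By Proposition \ref{two}, and since $(1-x)(1-y)\geq1-x-y$ for $x,y\geq0$,
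\[\sqrt{r_ir_{i+1}}\geq1-\Big(1-e^{-\mu_{k-1}(B_i)/2}\Big)-\Big(1-e^{-\mu_{k+1}(B_i)/2}\Big).\]
Sum over $i$, and apply Proposition \ref{chain} with $j=k-1$ and $j=k+1$. We obtain
\begin{align*}
\sum_{i=1}^{N-1}\sqrt{r_ir_{i+1}}&\geq N-1-(k-1)(n-k+1)-(k+1)(n-k-1)\\
&=N+1-2k(n-k).
\end{align*}
\qed

\subsection{Proof of Theorem \ref{gaps}}

Let $X$ and $W$ be given by Proposition \ref{small}. Choose a nonempty bounded open set $\widetilde\Uc$ of unit tangent vectors to the hyperbolic plane, whose geodesics all lie in a compact subset of the interior of the box $X^c\times WX$. Let $\Uc$ be its projection to $T^1S$.

We claim that there is $T>0$ with the following property. If a unit speed geodesic $\beta$ satisfies $\dot\beta(t)\in\zeta\widetilde\Uc$ and $\dot\beta(t')\in\zeta'\widetilde\Uc$, with $\zeta,\zeta'\in\Gamma$ and $t'\geq t+T$, then $\zeta'X\subset\zeta WX$. Indeed, as seen from $\beta(t')$, the arc $\zeta'X$ avoids a neighborhood of $\beta(-\infty)$ of definite angular size. As seen from $\beta(t)$, it therefore lies within an angle $O(e^{-T})$ of $\beta(+\infty)$. On the other hand, as seen from $\beta(t)$, the arc $\zeta WX$ contains a neighborhood of $\beta(+\infty)$ of definite angular size. This proves the claim.

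Let $\gamma\neq1$, and suppose that its closed geodesic spends time $\tau>0$ in $\Uc$. Both $\tau$ and $\alpha_k(\gamma)$ are multiplied by $q$ when $\gamma$ is replaced by $\gamma^q$, so we may assume that $\ell(\gamma)\geq T$. Among the times in $\R/\ell(\gamma)\Z$ at which the geodesic lies in $\Uc$, choose a maximal $T$-separated set. If it has $m$ elements, then $\tau\leq2Tm$. Lift these to times $t_1<\dots<t_m<t_{m+1}=t_1+\ell(\gamma)$ on the axis $\beta$ of $\gamma$. Choose $\zeta_i\in\Gamma$ with $\dot\beta(t_i)\in\zeta_i\widetilde\Uc$, taking $\zeta_{m+1}=\gamma\zeta_1$.

The point $y=\gamma^-$ lies outside every arc $\zeta_iX$. By the claim, (2) of Proposition \ref{contraction}, and Proposition \ref{small},
\[\nu_y(\zeta_{i+1}X)\leq\nu_y(\zeta_iWX)\leq\tfrac14\,\nu_y(\zeta_iX)\quad\text{for }i=1,\dots,m.\]
Part (3) of Lemma \ref{root} now gives
\[e^{-\alpha_k(\gamma)}=\frac{\nu_y(\gamma\zeta_1X)}{\nu_y(\zeta_1X)}\leq4^{-m}.\]
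Hence $\alpha_k(\gamma)\geq m\log4\geq(\log2/T)\,\tau$. Neither $\Uc$ nor $T$ depends on $\rho$ or $k$, so the theorem follows. \qed

\begin{thebibliography}{99}

\bibitem{Ban} A. Bankovic, \emph{Horowitz-Randol pairs of curves in $q$-differential metrics}, Algebr. Geom. Topol. 14 (2014).

\bibitem{BGLPW} J. Beyrer, O. Guichard, F. Labourie, B. Pozzetti and A. Wienhard, \emph{Positivity, cross-ratios, photons, and the Collar Lemma}, arXiv:2409.06294.

\bibitem{BP} J. Beyrer and B. Pozzetti, \emph{A collar lemma for partially hyperconvex surface group representations}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem{Bir} G. Birkhoff, \emph{Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. 85 (1957).

\bibitem{BuP} M. Burger and M. B. Pozzetti, \emph{Maximal representations, non-Archimedean Siegel spaces, and buildings}, Geom. Topol. 21 (2017).

\bibitem{FG} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. 103 (2006).

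\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, \emph{Correlation inequalities on some partially ordered sets}, Comm. Math. Phys. 22 (1971).

\bibitem{Hit} N. Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology 31 (1992).

\bibitem{Hor} R. Horowitz, \emph{Characters of free groups represented in the two-dimensional special linear group}, Comm. Pure Appl. Math. 25 (1972).

\bibitem{IM} Z. Izhakian and G. Merlet, \emph{Semigroup identities of tropical matrices through matrix ranks}, preprint (2018).

\bibitem{Kap} I. Kapovich, \emph{On quantitative aspects of trace polynomials}, arXiv:2605.25265.

\bibitem{Kee} L. Keen, \emph{Collars on Riemann surfaces}, in: Discontinuous groups and Riemann surfaces, Ann. of Math. Studies 79, Princeton Univ. Press, 1974.

\bibitem{Kif} Y. Kifer, \emph{Large deviations, averaging and periodic orbits of dynamical systems}, Comm. Math. Phys. 162 (1994).

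\bibitem{Lab1} F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. 165 (2006).

\bibitem{Lab2} F. Labourie, \emph{Cross ratios, surface groups, $PSL(n,\R)$ and diffeomorphisms of the circle}, Publ. Math. Inst. Hautes \'Etudes Sci. 106 (2007).

\bibitem{LLM} S. Lawton, L. Louder and D. B. McReynolds, \emph{Decision problems, complexity, traces, and representations}, Groups Geom. Dyn. 11 (2017).

\bibitem{LZ} G.-S. Lee and T. Zhang, \emph{Collar lemma for Hitchin representations}, Geom. Topol. 21 (2017).

\bibitem{Lei} C. J. Leininger, \emph{Equivalent curves in surfaces}, Geom. Dedicata 102 (2003).

\bibitem{Lus} G. Lusztig, \emph{Total positivity in reductive groups}, in: Lie theory and geometry, Progr. Math. 123, Birkh\"auser, 1994.

\bibitem{MZ} G. Martone and T. Zhang, \emph{Positively ratioed representations}, Comment. Math. Helv. 94 (2019).

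\bibitem{Par} A. Parreau, \emph{Compactification d'espaces de repr\'esentations de groupes de type fini}, Math. Z. 272 (2012).

\bibitem{PS} R. Potrie and A. Sambarino, \emph{Eigenvalues and entropy of a Hitchin representation}, Invent. Math. 209 (2017).

\bibitem{Ran} B. Randol, \emph{The length spectrum of a Riemann surface is always of unbounded multiplicity}, Proc. Amer. Math. Soc. 78 (1980).

\bibitem{Rei} C. Reid, \emph{Boundary currents of Hitchin components}, arXiv:2504.12294.

\bibitem{Ska} M. Skandera, \emph{Inequalities in products of minors of totally nonnegative matrices}, J. Algebraic Combin. 20 (2004).

\bibitem{Zha} T. Zhang, \emph{Degeneration of Hitchin representations along internal sequences}, Geom. Funct. Anal. 25 (2015).

\end{thebibliography}

\end{document}
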